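\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\B{{\mathbb B}}
\newcommand\LL{{\mathbb L}}
\newcommand\F{{\mathcal F}}
\newcommand\I{{\bf 1}}

\begin{document}

\title{Short proofs of the central limit theorem and of the moment bounds for the
empirical Wasserstein distance of stationary $\alpha$-dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dedecker and Merlev\`ede obtained a central limit theorem, a von Bahr-Esseen
inequality and a Rosenthal inequality for the distance $W_1$ between the empirical
measure of a stationary $\alpha$-dependent sequence and its marginal law. We give
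short proofs of these three results under the same assumptions. They all rest on
expanding the square of a sum of bounded variables. In particular, the Rosenthal
inequality of any order $p>2$ follows from one second moment computation made after
a stopping time, without blocks or martingale inequalities. The only limit theorem
we need, besides the ergodic theorem, is the invariance principle for bounded
martingale differences in $\R^d$.

\medskip
\noindent{\bf Running head.} Short proofs for the empirical $W_1$ distance.
\end{abstract}

\section{Introduction}

Consider $n$ consecutive terms $X_1,\dots,X_n$ of a stationary sequence of
integrable real random variables. Write $\mu_n$ for their empirical measure, $\mu$
for the law of $X_1$, and $F_n$, $F$ for the corresponding distribution functions.
On the line, the Wasserstein distance of order 1 is given by
\begin{equation}\label{W1}
W_1(\mu_n,\mu)=\int_\R |F_n(t)-F(t)|\,dt\,.
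\end{equation}
The limit law of $\sqrt n\,W_1(\mu_n,\mu)$ was found by del Barrio, Gin\'e and
Matr\'an \cite{BGM} for independent variables, and by D\'ed\'e \cite{D} and Cuny
\cite{C} under projective conditions. For $\alpha$-dependent sequences, Dedecker
and Merlev\`ede \cite{DM} weakened these conditions and bounded the moments of
every order $p\geq1$. Their main results are Propositions 3.1, 3.2, 3.3 and 3.5 of
\cite{DM} (we use the numbering of the arXiv version of March 2015).

The proofs in \cite{DM} draw on several substantial results. The central limit
theorem (CLT) uses a theorem of Esseen and Janson \cite{EJ}, Cuny's invariance
principle for $\LL^1$-valued martingales \cite{C}, and the maximal inequality and
uniform integrability result of Dedecker and Rio \cite{DR}. For the moment bounds,
the sum is cut into blocks, and the odd and even blocks are approximated by two
martingales. When $p>2$, these are estimated with the Rosenthal inequality of
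Merlev\`ede and Peligrad \cite{MP}, and a single block with an inequality of
Dedecker and Doukhan \cite{DD}. The later paper \cite{DM2}, on partial sums, also
combines blocks with \cite{MP}.

We prove the same statements without any of these tools.
\begin{itemize}
\item For $p>2$, we stop the sum when its norm first exceeds a level, wait $q$
steps, and compute the second moment of what is left. This compares the tail of
$nW_1(\mu_n,\mu)$ at $8x$ with its tail at $x$, and one integration gives the
Rosenthal inequality for all $p>2$. This is the main simplification.
\item For $p<2$, we subtract from each summand its conditional expectation $q$
steps earlier. The new summands are uncorrelated at distance $q$, so Chebyshev's
inequality is enough.
\item For the CLT, the same subtraction and a discretization of $t$ reduce the
problem to a bounded martingale in finite dimension.
\end{itemize}

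Several ingredients are borrowed. The choice of $q$ and of the truncation level
through quantile functions is that of Rio \cite{Ri} and of \cite{DM}, and the
power weight of Subsection \ref{sec:vbe} is a variant of a step in \cite{DM}.
Stopping at a level is the classical device of Ottaviani, Hoffmann-J\o rgensen
\cite{HJ} and Burkholder \cite{Bu}. It was combined with a waiting time by
Peligrad \cite{P85} for $\phi$-mixing sequences and by B\"ucher \cite{Bue} for
strongly mixing ones, and stopped sums were used for maximal inequalities in
\cite{P99}. The arguments of \cite{P85,Bue} decouple the past from the whole
future, which $\alpha$-dependence does not allow. Our observation is that it
suffices to decouple the past from products of two indicators, and that the
resulting error is exactly the one in the Rosenthal bound.

Section \ref{sec:def} contains the notations and two lemmas. The four main results
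are stated in Section \ref{sec:main}, where the moment bounds are proved. In
Section \ref{sec:wip} we prove the CLT in its functional form, that is Theorem 4.4
and Proposition 4.2 of \cite{DM}. The abstract criteria through which \cite{DM}
reaches this result (Theorems 4.1 and 4.2 there) are neither used nor reproved. We
do not repeat the applications to intermittent maps, which depend only on the
statements.

\section{Definitions and notations}\label{sec:def}

\subsection{Stationary sequences and dependency coefficients}

We work with an invertible, bi-measurable and measure preserving map $T$ of a
probability space $(\Omega,\mathcal A,\p)$, and a nondecreasing filtration
$\F_i=T^{-i}(\F_0)$. We write $\E_i=\E(\cdot\,|\F_i)$. The variable $X_0$ is
integrable and $\F_0$-measurable, and $X_i=X_0\circ T^i$. We assume that $X_0$ is
not almost surely constant, since otherwise $W_1(\mu_n,\mu)=0$. Its tail and
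quantile functions are $H(t)=\p(|X_0|>t)$ and $Q(u)=\inf\{t\geq0:H(t)\leq u\}$, so
that $u<H(t)$ if and only if $t<Q(u)$. Put
\[
Y_i(t)=\I_{X_i\leq t}-F(t)\,,\qquad S_n=\sum_{i=1}^nY_i\,,\qquad
Z=nW_1(\mu_n,\mu)=\int|S_n(t)|\,dt\,.
\]
With $b_k(t)=\|\E_0Y_k(t)\|_1$, the coefficients of \cite{DM} are
$\alpha_1(k)=\sup_tb_k(t)$ and
\[
\alpha_2(k)=\alpha_1(k)\vee\sup_{j\geq i\geq k}\ \sup_{s,t}
\big\|\E_0(Y_i(s)Y_j(t))-\E(Y_i(s)Y_j(t))\big\|_1\,.
\]
The three sequences are nonincreasing in $k$ and at most $1/2$, and
$\alpha_1(0)>0$. Let
\begin{gather*}
\alpha_\ell^{-1}(u)=\sum_{k\geq0}\I_{u<\alpha_\ell(k)}\,,\qquad
S_{\alpha,n}(t)=\sum_{k=0}^n\alpha_1(k)\wedge H(t)\,,\\
s_{\alpha,n}=\int_0^\infty\sqrt{S_{\alpha,n}(t)}\,dt\,.
\end{gather*}
(In \cite{DM}, $\alpha_\ell^{-1}$ is defined with $\leq$, which changes none of
the integrals below.) The function $B=F(1-F)$ satisfies $B(t)\leq H(|t|)$ for
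almost every $t$. Since $|Y_0(t)|\leq1$, $\|Y_0(t)\|_1=2B(t)$ and
$\|Y_0(t)\|_2^2=B(t)$,
\begin{equation}\label{basic}
b_k(t)\leq\alpha_1(k)\wedge2B(t)\,,\qquad
|\E(Y_0(t)Y_k(t))|\leq\alpha_1(k)\wedge B(t)\,.
\end{equation}

For an integer $q\geq0$, let $Y_i^q(t)=Y_i(t)-\E_{i-q}Y_i(t)$, defined through a
regular conditional distribution. Then $|Y_i^q(t)|\leq1$ and, by the tower
property, for $k\geq0$,
\begin{equation}\label{lag}
\|\E_0Y_k^q(t)\|_1\leq2b_k(t)\I_{k<q}\,,\qquad
\|\E_0(Y_k(t)-Y_k^q(t))\|_1=b_{k\vee q}(t)\,.
\end{equation}

\subsection{Two lemmas}

\begin{lem}\label{lem:square}
Let $\xi_0$ be $\F_0$-measurable with $|\xi_0|\leq c$, and $\xi_i=\xi_0\circ T^i$.
For any events $A_1\subset\dots\subset A_n$ with $A_i\in\F_i$,
\[
\E\Big(\sum_{i=1}^n\I_{A_i}\xi_i\Big)^2
\leq2\sum_{1\leq i\leq j\leq n}|\E(\I_{A_i}\xi_i\xi_j)|
\leq2cn\sum_{k=0}^{n-1}\|\E_0\xi_k\|_1\,.
\]
\end{lem}

\noindent{\bf Proof.} Expand the square. For $i\leq j$ one has
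$\I_{A_i}\I_{A_j}=\I_{A_i}$, and conditioning on $\F_i$ gives
$|\E(\I_{A_i}\xi_i\xi_j)|\leq c\|\E_0\xi_{j-i}\|_1$. $\diamond$

\medskip

Now fix $n\geq1$, $\ell\in\{1,2\}$ and $x>0$. Define
\begin{equation}\label{levels}
\begin{gathered}
a=\alpha_\ell^{-1}\wedge n\,,\qquad R=aQ\,,\\
v=\inf\{u\in(0,1]:R(u)\leq x\}\,,\qquad q=a(v)\,,\qquad M=Q(v)\,,
\end{gathered}
\end{equation}
and write $|f|_M=\int_{-M}^M|f(t)|\,dt$.

\begin{lem}\label{lem:trunc}
We have $M<\infty$ and $qM\leq x$. For $u>0$, $R(u)>x$ if and only if $u<v$. If
$q<n$, then $\alpha_\ell(q)\leq v$. Finally,
\begin{equation}\label{tail}
\E(Z-|S_n|_M)+2nMv\leq2n\int_0^vQ(u)\,du\,.
\end{equation}
\end{lem}

\noindent{\bf Proof.} The functions $a$ and $Q$ are nonincreasing and right
continuous, and $a\geq1$ near $0$. This gives the first two sentences. The third
holds because $q$ is the number of $k<n$ with $\alpha_\ell(k)>v$. For
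\eqref{tail}, note that $B(t)+B(-t)\leq H(t)$ for almost every $t>0$. Hence
\[
\E(Z-|S_n|_M)\leq2n\int_M^\infty H(t)\,dt=2n\int_0^v(Q(u)-M)\,du\,.\quad\diamond
\]

\section{CLT and moment bounds}\label{sec:main}

Below, $C_p$ is a finite constant depending only on $p$. Ergodicity is needed only
for the CLT.

\subsection{Central limit theorem}

\begin{prop}\label{prop:clt}
Suppose that $(T,\p)$ is ergodic and that
\begin{equation}\label{condalpha}
\int_0^\infty\Big(\sum_{k\geq0}\alpha_1(k)\wedge H(t)\Big)^{1/2}dt<\infty\,.
\end{equation}
Then the law of $\sqrt n\,W_1(\mu_n,\mu)$ converges to that of $\int|G(t)|\,dt$.
Here $G$ is a centered Gaussian element of $\LL^1(dt)$ such that, for
$f,g\in\LL^\infty(dt)$,
\[
\mathrm{Cov}\Big(\int fG\,dt,\int gG\,dt\Big)
=\sum_{k\in\mathbb Z}\E\iint f(t)g(s)Y_0(t)Y_k(s)\,dt\,ds\,.
\]
\end{prop}

Since $B(t)\leq H(|t|)$ almost everywhere, this follows from \eqref{W1} and from
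Proposition \ref{prop:alpha} below, with $m$ the Lebesgue measure and time equal
to $1$.

\subsection{Upper bounds for moments of order 1 and 2}

The proof of these two bounds in \cite{DM} is already immediate. We recall it for
completeness.

\begin{prop}\label{prop:12}
For every $n\geq1$,
\[
\E W_1(\mu_n,\mu)\leq4\int_0^\infty H(t)\wedge\sqrt{S_{\alpha,n}(t)/n}\ dt\,,
\qquad\|W_1(\mu_n,\mu)\|_2\leq\frac{2\sqrt2\,s_{\alpha,n}}{\sqrt n}\,.
\]
\end{prop}

\noindent{\bf Proof.} By \eqref{basic}, for almost every $t$,
$\|S_n(t)\|_1\leq2nH(|t|)$ and $\|S_n(t)\|_2^2\leq2nS_{\alpha,n}(|t|)$. Integrate
in $t$, using Minkowski's inequality for the second bound. $\diamond$

\subsection{A von Bahr-Esseen type inequality}\label{sec:vbe}

\begin{prop}\label{prop:vbe}
If $1<p<2$, then for every $n\geq1$,
\[
\|W_1(\mu_n,\mu)\|_p^p\leq\frac{C_p}{n^{p-1}}
\int_0^1(\alpha_1^{-1}(u)\wedge n)^{p-1}Q^p(u)\,du\,.
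\]
\end{prop}

\noindent{\bf Proof of Proposition \ref{prop:vbe}.} Fix $x>0$ and use
\eqref{levels} with $\ell=1$. Let $S'=\sum_{i=1}^nY_i^q$ if $q<n$, and $S'=S_n$ if
$q=n$. In the first case $\E|S_n-S'|_M\leq2nM\alpha_1(q)\leq2nMv$. In both cases
\eqref{tail} therefore gives
\begin{equation}\label{vbe1}
\E(Z-|S'|_M)_+\leq2n\int_0^vQ(u)\,du\,.
\end{equation}
By Lemma \ref{lem:square}, \eqref{lag} and \eqref{basic}, for almost every $t$,
\[
\E S'(t)^2\leq8n\sum_{k<q}\alpha_1(k)\wedge H(|t|)
=8n\int_0^1(a(u)\wedge q)\I_{|t|<Q(u)}\,du\,.
\]
Put $\gamma=p/2$, so that $p-1<\gamma<1$. The Cauchy-Schwarz inequality with the
weight $|t|^\gamma$ yields
\begin{align*}
\E|S'|_M^2&\leq\frac{2M^{1-\gamma}}{1-\gamma}\int_{-M}^M|t|^\gamma\,\E S'(t)^2\,dt\\
&\leq\frac{32n}{1-\gamma^2}\int_0^1M^{1-\gamma}(a\wedge q)(Q\wedge M)^{1+\gamma}\,du\,.
\end{align*}
The last integrand is at most $x^{1-\gamma}(R\wedge x)^\gamma Q$, because
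$a\wedge q\leq q^{1-\gamma}(a\wedge q)^\gamma$, $qM\leq x$ and
$(a\wedge q)(Q\wedge M)\leq R\wedge x$. Apply Chebyshev's inequality to $|S'|_M$
and Markov's inequality to \eqref{vbe1}. As $R\wedge x=x$ on $(0,v)$, we get
\[
\p(Z>2x)\leq\frac{34n}{(1-\gamma^2)x^{1+\gamma}}\int_0^1(R\wedge x)^\gamma Q\,du\,.
\]
Multiply by $px^{p-1}$ and integrate over $x>0$. Since
\[
\int_0^\infty x^{p-2-\gamma}(R\wedge x)^\gamma\,dx
=\Big(\frac1{p-1}+\frac2{2-p}\Big)R^{p-1},
\]
we obtain $\E Z^p\leq C_p\,n\int_0^1R^{p-1}Q\,du$, which is the claim. $\diamond$

\subsection{A Rosenthal type inequality}

\begin{prop}\label{prop:ros}
If $p>2$, then for every $n\geq1$,
\[
\|W_1(\mu_n,\mu)\|_p^p\leq C_p\left(\frac{s_{\alpha,n}^p}{n^{p/2}}
+\frac1{n^{p-1}}\int_0^1(\alpha_2^{-1}(u)\wedge n)^{p-1}Q^p(u)\,du\right).
\]
\end{prop}

\begin{rem}
The bounds of \cite{DM} for $W_r^r$, $r>1$, follow by applying Propositions
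\ref{prop:12}--\ref{prop:ros} to $\varphi(X_i)$, where
$\varphi(y)=\mathrm{sign}(y)|y|^r$. Indeed
$|y-z|^r\leq2^{r-1}|\varphi(y)-\varphi(z)|$, the coefficients are unchanged, and
$Q$ becomes $Q^r$.
\end{rem}

\noindent{\bf Proof of Proposition \ref{prop:ros}.} We use \eqref{levels} with
$\ell=2$. The result is obtained by integrating the following inequality, in which
$p$ does not appear.

\begin{prop}\label{prop:good}
For every $x>0$,
\begin{equation}\label{good}
\p(Z>8x)\leq\frac{32\,n\,s_{\alpha,n}^2}{x^2}\,\p(Z>x)
+\frac{34\,n}{x^2}\int_0^1RQ\,\I_{R>x}\,du\,.
\end{equation}
\end{prop}

We may assume that the right side in Proposition \ref{prop:ros} is finite. Then
$X_0\in\LL^p$, since $a\geq1$ near $0$, and so
$Z\leq\sum_{i=1}^n(|X_i|+\E|X_0|)$ is in $\LL^p$. Multiplying \eqref{good} by
$px^{p-1}$ and integrating gives, with $K=34\cdot8^pp/(p-2)$,
\[
\E Z^p\leq Kns_{\alpha,n}^2\,\E Z^{p-2}+Kn\int_0^1R^{p-1}Q\,du\,.
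\]
Since $yZ^{p-2}\leq\frac12Z^p+(2y)^{p/2}$ for $y\geq0$, the first term on the
right is at most $\frac12\E Z^p+(2Kns_{\alpha,n}^2)^{p/2}$. Proposition
\ref{prop:ros} follows. $\diamond$

\medskip

\noindent{\bf Proof of Proposition \ref{prop:good}.} Put
$\delta=16ns_{\alpha,n}^2/x^2$ and $I=\int_0^vRQ\,du$. By Lemma \ref{lem:trunc},
$I$ is the integral in \eqref{good}, and $\int_0^vQ\,du\leq I/x$. If $\delta>1/2$,
then \eqref{good} is trivial. If $q=0$, then
$\E|S_n|_M\leq2nM\alpha_1(0)\leq2nMv$, so $\E Z\leq2nI/x$ by \eqref{tail}, and
Markov's inequality gives \eqref{good}. We thus assume that $\delta\leq1/2$ and
$q\geq1$.

Let $\tau$ be the first $k\in\{1,\dots,n\}$ such that $|S_k|_M>4x$, with
$\tau=\infty$ if there is none. Define
\[
A_i=\{\tau\leq i-q\}\,,\quad U=\sum_{i=1}^n\I_{A_i}Y_i\,,\quad
\pi=\p(\tau\leq n)\,,\quad\rho=\p(|U|_M>x)\,.
\]
If $\tau=\infty$, then $|S_n-U|_M=|S_n|_M\leq4x$. If $\tau\leq n$, then
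$S_n-U=S_{n\wedge(\tau+q-1)}$ differs from each of $S_{\tau-1}$ and $S_\tau$ by at
most $q$ summands. Since $|Y_i|_M\leq2M$ and $qM\leq x$, we then have
$2x<|S_n-U|_M\leq6x$. Consequently
\begin{equation}\label{path}
\p(|S_n|_M>7x)\leq\rho\qquad\text{and}\qquad\pi\leq\p(Z>x)+\rho\,.
\end{equation}

We now bound the second moment of $U$. For $i\leq j$, omitting the argument $t$,
\begin{equation}\label{key}
|\E(\I_{A_i}Y_iY_j)|\leq\pi\,|\E(Y_iY_j)|+v\wedge\alpha_2(j-i)\,.
\end{equation}
This is clear if $q=n$, since $A_i$ is then empty. If $q<n$, conditioning on
$\F_{i-q}$, which contains $A_i$, shows that $\E(\I_{A_i}Y_iY_j)$ is within
$\alpha_2(q)\leq v$ of $\p(A_i)\E(Y_iY_j)$. Conditioning on $\F_i$ instead bounds
its absolute value by $\alpha_1(j-i)\leq\alpha_2(j-i)$. These two bounds give
\eqref{key}.

Since $\sum_{k<n}v\wedge\alpha_2(k)=\int_0^va\,du$, the first inequality of Lemma
\ref{lem:square}, \eqref{key} and \eqref{basic} imply that, for almost every $t$,
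\[
\E U(t)^2\leq2n\pi\,S_{\alpha,n}(|t|)+2n\int_0^va\,du\,.
\]
By Minkowski's inequality, and because $M\leq Q$ on $(0,v)$,
\[
\E|U|_M^2\leq16n\pi s_{\alpha,n}^2+16nM^2\int_0^va\,du
\leq\delta\pi x^2+16nI\,.
\]
Chebyshev's inequality and \eqref{path} now give
$\rho\leq\delta\,\p(Z>x)+\delta\rho+16nI/x^2$. As $\delta\leq1/2$,
\[
\rho\leq2\delta\,\p(Z>x)+32nI/x^2\,.
\]
Finally, by \eqref{path} and \eqref{tail},
\[
\p(Z>8x)\leq\rho+\p(Z-|S_n|_M>x)\leq\rho+2nI/x^2\,,
\]
and \eqref{good} is proved. $\diamond$

\section{Weak convergence of partial sums in $\LL^1(m)$}\label{sec:wip}

Let $m$ be a $\sigma$-finite Borel measure on $\R$, and let $\B$ be the separable
Banach space $\LL^1(m)$. For $f\in\LL^\infty(m)$ and $y\in\B$, write
$f(y)=\int fy\,dm$. A Wiener process with covariance $\Lambda$ is a continuous
centered Gaussian process $W$ in $\B$ such that
$\E(f(W_s)g(W_{s'}))=(s\wedge s')\Lambda(f,g)$.

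\subsection{Previous results}

We use two textbook facts.
\begin{itemize}
\item[(A)] Let $(d_i)$ be a bounded, stationary and ergodic sequence of martingale
differences in $\R^d$. Then the polygonal line through the points
$(k/n,n^{-1/2}\sum_{i\leq k}d_i)$, $0\leq k\leq n$, converges in distribution in
$C([0,1],\R^d)$ to a Brownian motion with the covariance matrix of $d_0$. This is
\cite[Chapter 7, Theorem 1.4]{EK} combined with the ergodic theorem.
\item[(B)] The Prokhorov distance between probability measures on a complete
separable metric space is complete and metrizes weak convergence
\cite[Chapter 3, Theorems 1.7 and 3.1]{EK}.
\end{itemize}
The martingale decomposition below is that of Gordin \cite{G}. For the reduction
of weak convergence in $\LL^p$ to finite dimension, see Cremers and Kadelka
\cite{CK}. The use of completeness to construct the limit is as in \cite{DDV}.

\subsection{An invariance principle for the empirical distribution function}

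\begin{thm}\label{thm:wip}
Suppose that $(T,\p)$ is ergodic and that
\begin{equation}\label{proj}
\int\Big(\sum_{k\geq0}b_k(t)\Big)^{1/2}m(dt)<\infty\,.
\end{equation}
Then $\{n^{-1/2}S_{[ns]},\,s\in[0,1]\}$ converges in distribution, for the uniform
metric on $\B$-valued c\`adl\`ag paths, to a Wiener process with covariance
\begin{equation}\label{cov}
\Lambda(f,g)=\lim_{n\to\infty}\frac1n\E(f(S_n)g(S_n))\,.
\end{equation}
\end{thm}

Ergodicity is implicit in Theorem 4.4 of \cite{DM}. The covariance is written
there in another form, which we recover in Remark \ref{rem:D}.

\begin{prop}\label{prop:alpha}
Let $c_k(t)=\alpha_1(k)\wedge B(t)$. If $(T,\p)$ is ergodic and
$\int(\sum_{k\geq0}c_k)^{1/2}dm<\infty$, then Theorem \ref{thm:wip} applies and
$\Lambda(f,g)=\sum_{k\in\mathbb Z}\E(f(Y_0)g(Y_k))$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thm:wip}.} For a jointly measurable family
$\zeta_0(t)$ of bounded $\F_0$-measurable variables, put
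$\zeta_i=\zeta_0\circ T^i$ and
\[
S_n^\zeta=\sum_{i=1}^n\zeta_i\,,\qquad
V_\zeta(t)=\sum_{k\geq0}\|\E_0\zeta_k(t)\|_1\,,\qquad
N(\zeta)=\int\sqrt{V_\zeta}\,dm\,.
\]
Thus \eqref{proj} says that $N(Y)<\infty$. If $|\zeta_0(t)|\leq2$ for all $t$, then
\begin{equation}\label{max}
\E\|S_n^\zeta\|_\B^2\leq4nN(\zeta)^2\,,\qquad
\p\Big(\max_{k\leq n}\|S_k^\zeta\|_\B>2x\Big)\leq\frac{8nN(\zeta)^2}{x^2}\,.
\end{equation}
The first bound is Lemma \ref{lem:square} followed by Minkowski's inequality. Let
$\tau$ be the first $k$ with $\|S_k^\zeta\|_\B>2x$. Taking $A_i=\{\tau<i\}$ shows
that the same bound holds for $S_n^\zeta-S_{n\wedge\tau}^\zeta$. When
$\tau\leq n$, one of these two sums has norm larger than $x$, whence the second
bound.

\medskip

\noindent{\it Step 1: approximation.} Fix $\varepsilon>0$. Choose a Borel set $A$
with $m(A)<\infty$ and $\int_{A^c}\sqrt{V_Y}\,dm\leq\varepsilon/2$. For $q\geq1$,
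split $A$ into finitely many sets according to the integer part of $q^2F(t)$. Pick
a point in each set, and let $t^*$ be the point picked in the set containing $t$.
Define $\xi_i(t)=Y_i^q(t^*)$ for $t\in A$, and $\xi_i(t)=0$ otherwise. For
$t\in A$ we have $\|Y_0^q(t)-Y_0^q(t^*)\|_1\leq2|F(t)-F(t^*)|\leq2q^{-2}$. As
$\E_0Y_k^q=0$ for $k\geq q$, \eqref{lag} gives
\[
V_{Y-\xi}(t)\leq\sum_{k\geq0}b_{k\vee q}(t)+\frac2q\,,\qquad t\in A\,.
\]
The series is at most $V_Y(t)$, and tends to $0$ as $q\to\infty$ wherever
$V_Y(t)<\infty$. By dominated convergence, we can fix $q$ so that
$N(Y-\xi)\leq\varepsilon$.

\medskip

\noindent{\it Step 2: the approximating sequence.} The $\xi_i$ are bounded and lie
in a fixed finite dimensional subspace of $\B$, and $\E_0\xi_k=0$ for $k\geq q$.
Hence, with $\theta_i=\sum_{k=1}^{q-1}\E_i\xi_{i+k}$,
\[
d_i:=\xi_i+\theta_i-\theta_{i-1}=\sum_{k=0}^{q-1}(\E_i-\E_{i-1})\xi_{i+k}
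\]
is a bounded, stationary and ergodic sequence of martingale differences in that
subspace. The difference $S_n^\xi-\sum_{i\leq n}d_i=\theta_0-\theta_n$ is
uniformly bounded. Let $P_n^\xi$ be the law on $C([0,1],\B)$ of the polygonal line
through the points $(k/n,n^{-1/2}S_k^\xi)$. By (A), $P_n^\xi$ converges to the law
$P^\xi$ of a Wiener process, whose covariance satisfies
$\Lambda^\xi(f,f)=\E f(d_0)^2=\lim_nn^{-1}\E f(S_n^\xi)^2$.

\medskip

\noindent{\it Step 3: passage to the limit.} Define $P_n$ in the same way from
$S_k$. By \eqref{max} with $\zeta=Y-\xi$ and $x=\sqrt n\,\varepsilon^{2/3}$, the
Prokhorov distance between $P_n$ and $P_n^\xi$ is at most $8\varepsilon^{2/3}$ for
every $n$. Since $\varepsilon$ is arbitrary, $(P_n)$ is a Cauchy sequence. By (B)
it has a limit, which is also the limit of $P^\xi$ as $\varepsilon\to0$. Weak
limits of centered Gaussian vectors are centered Gaussian, with convergence of the
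covariances. So the limit is the law of a Wiener process with covariance
$\Lambda=\lim_{\varepsilon\to0}\Lambda^\xi$. Moreover, by \eqref{max},
\[
\|f(S_n)-f(S_n^\xi)\|_2\leq2\varepsilon\sqrt n\,\|f\|_\infty\,,
\]
which gives \eqref{cov} for $f=g$, and then in general by polarization. Finally,
the polygonal line and the step process differ by at most
$n^{-1/2}\max_{i\leq n}\|Y_i\|_\B$. This tends to $0$ in probability, because
$\E\|Y_0\|_\B^2<\infty$ by \eqref{max}. $\diamond$

\medskip

\noindent{\bf Proof of Proposition \ref{prop:alpha}.} Condition \eqref{proj} holds
since $b_k\leq2c_k$. For $k\geq0$,
\[
|\E(Y_0(t)Y_k(s))|\leq\alpha_1(k)\wedge2B(t)\wedge2B(s)\leq2\sqrt{c_k(t)c_k(s)}\,.
\]
Summing in $k$ with the Cauchy-Schwarz inequality, and integrating in $s$ and $t$,
we see that $\sum_{k\in\mathbb Z}\E(f(Y_0)g(Y_k))$ converges absolutely. Its sum
is therefore the limit \eqref{cov}. $\diamond$

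\begin{rem}\label{rem:D}
In \cite{DM} the covariance in Theorem \ref{thm:wip} is written
$\E(f(D_0)g(D_0))$, where $D_0(t)=\sum_{k\geq0}(\E_0-\E_{-1})Y_k(t)$. To check
this form, fix $t$ with $V_Y(t)<\infty$, so that the series converges almost
surely. The sum $D^r(t)$ of its first $r$ terms is the martingale difference that
the decomposition of Step 2 associates with $Y^r(t)$. By Lemma \ref{lem:square},
\[
\|D^r(t)-d_0(t)\|_2^2=\lim_{n\to\infty}\frac1n\E\big(S_n^{Y^r-\xi}(t)\big)^2
\leq4V_{Y-\xi}(t)+4\sum_{k\geq0}b_{k\vee r}(t)\,.
\]
Letting $r\to\infty$, Fatou's lemma gives
$\|D_0(t)-d_0(t)\|_2\leq2\sqrt{V_{Y-\xi}(t)}$. Thus
$\|f(D_0)-f(d_0)\|_2\leq2\varepsilon\|f\|_\infty$, and
$\Lambda(f,f)=\E f(D_0)^2$.
\end{rem}

\end{document}
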